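\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\va}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\hb}{\widehat{b}}
\newcommand{\dv}{\operatorname{div}}

\title{A short proof of the Lipschitz estimates for locally periodic parabolic operators with non-self-similar scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the full-scale interior and boundary Lipschitz estimates of Geng and Niu for the parabolic systems
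$$\pa_t-\dv\big(A(x,t,x/\va,t/\ka^2)\na\big),\qquad \va,\ka>0 .$$
The proof consists of a test with an adjoint corrector, a duality estimate and a telescoping sum. It uses no flux correctors, two-scale expansions, Meyers estimates or excess decay, and it treats the interior and the boundary together. No relation between $\va$ and $\ka$ is assumed, and the constants do not depend on their ratio.
\end{abstract}

\section{Introduction}

This paper concerns uniform gradient bounds for the parabolic operators
\begin{equation}\label{op}
\pa_t+\mathfrak{L}_\va=\pa_t-\dv\big(A(x,t,x/\va,t/\ka^2)\na\big)
\end{equation}
in $\R^{d+1}$, where $\va$ and $\ka$ are arbitrary positive numbers. Solutions take values in $\R^n$, and we view $A=A(x,t,y,s)$ as a linear map of $\R^{n\times d}$, not necessarily symmetric. We suppose that $A$ is measurable and that, almost everywhere,
\begin{gather}
\xi\cdot A\xi\ge\mu|\xi|^2\quad\text{for all }\xi\in\R^{n\times d},\qquad |A|\le\mu^{-1},\label{ell}\\
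A(x,t,y+y',s+s')=A(x,t,y,s)\quad\text{for all }(y',s')\in\mathbb{Z}^{d+1},\label{per}
\end{gather}
where $\mu>0$. In the slow variables we require
\begin{equation}\label{slow}
|A(x,t,y,s)-A(x',t',y,s)|\le L\big(|x-x'|+|t-t'|^{1/2}\big)^\theta
\end{equation}
for all values of the arguments, with $L>0$ and $0<\theta\le1$. The pointwise estimates need H\"older continuity in every variable: for some $M>0$ and $0<\vartheta\le 1$,
\begin{equation}\label{all}
|A(x,t,y,s)-A(x',t',y',s')|\le M\big(|x-x'|+|y-y'|+|t-t'|^{1/2}+|s-s'|^{1/2}\big)^\vartheta .
\end{equation}

Uniform Lipschitz estimates in periodic homogenization go back to Avellaneda and Lin \cite{AL}, whose compactness method was adapted to $\pa_t-\dv(A(x/\va,t/\va^2)\na)$ by Geng and Shen \cite{GS15}. A second method, due to Armstrong and Smart \cite{ASm} and carried to the boundary in \cite{ASh,Shen}, combines a rate of approximation with the decay of an excess over affine functions. Geng and Shen \cite{GS20} used it to obtain large-scale estimates for $A(x/\va,t/\va^k)$, $0<k<\infty$. It has also been applied to elliptic operators with several scales \cite{NSX} and to almost periodic parabolic systems \cite{GShi}.

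For the operator \eqref{op}, the interior and boundary estimates at all scales were proved by Geng and Niu \cite{GN}. They construct correctors and flux correctors depending on $(x,t)$, estimate a smoothed two-scale expansion with the help of Meyers' inequality, and remove an auxiliary smoothness assumption by regularizing $A$. Excess decay, carried out in the interior and again at the boundary, gives the large-scale estimates. The small scales are reached by blow-up arguments in three cases, according to the value of $\rho=\lim_{\va\to0}\ka/\va$. Our aim is to prove the same estimates without these steps.

We keep the notation of \cite{GN}. Write $Q_r(x_0,t_0)=B(x_0,r)\times(t_0-r^2,t_0)$ and, for a domain $\Omega$ and $x_0\in\pa\Omega$,
$$D_r(x_0,t_0)=Q_r(x_0,t_0)\cap(\Omega\times\R),\qquad \De_r(x_0,t_0)=Q_r(x_0,t_0)\cap(\pa\Omega\times\R).$$
Let $[\,\cdot\,]_{\al;E}$ be the H\"older seminorm of order $\al$ on $E$ for the distance $|x-x'|+|t-t'|^{1/2}$, and let $\langle\,\cdot\,\rangle_{\beta;E}$ be the H\"older seminorm of order $\beta$ in $t$ alone. Boundary data are measured by
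$$\|g\|_{C^{1+\al}(\De_r)}=\|g\|_{L^\infty(\De_r)}+r\|\na_{\tan}g\|_{L^\infty(\De_r)}+r^{1+\al}[\na_{\tan}g]_{\al;\De_r}+r^{1+\al}\langle g\rangle_{(1+\al)/2;\De_r}.$$

\begin{theorem}\label{thm1}
Let $A$ satisfy \eqref{ell}--\eqref{slow}, and let $u_\va$ be a weak solution of $\pa_tu_\va+\mathfrak{L}_\va u_\va=F$ in $Q_1=Q_1(x_0,t_0)$, where $F\in L^p(Q_1)$ and $p>d+2$. If $\va+\ka\le r<1$, then
\begin{equation}\label{int1}
\Big(\fint_{Q_r}|\na u_\va|^2\Big)^{1/2}\le C\Big\{\Big(\fint_{Q_1}|\na u_\va|^2\Big)^{1/2}+\Big(\fint_{Q_1}|F|^p\Big)^{1/p}\Big\},
\end{equation}
with $C=C(d,n,\mu,p,\theta,L)$. If \eqref{all} holds, then for all $\va,\ka>0$ and $0<r\le1$,
\begin{equation}\label{int2}
|\na u_\va(x_0,t_0)|\le C\Big\{\Big(\fint_{Q_r}|\na u_\va|^2\Big)^{1/2}+r\Big(\fint_{Q_r}|F|^p\Big)^{1/p}\Big\},
\end{equation}
with $C=C(d,n,\mu,p,\vartheta,M)$.
\end{theorem}

\begin{theorem}\label{thm2}
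Let $A$ satisfy \eqref{ell}--\eqref{slow}, let $\Omega$ be a bounded $C^{1,\al}$ domain with $0<\al<1$, and let $x_0\in\pa\Omega$. Let $u_\va$ be a weak solution of $\pa_tu_\va+\mathfrak{L}_\va u_\va=F$ in $D_1=D_1(x_0,t_0)$ with $u_\va=g$ on $\De_1$, where $F\in L^p(D_1)$, $p>d+2$, and $g\in C^{1+\al}(\De_1)$. If $\va+\ka\le r<1$, then
\begin{equation}\label{bd1}
\Big(\fint_{D_r}|\na u_\va|^2\Big)^{1/2}\le C\Big\{\Big(\fint_{D_1}|\na u_\va|^2\Big)^{1/2}+\Big(\fint_{D_1}|F|^p\Big)^{1/p}+\|g\|_{C^{1+\al}(\De_1)}\Big\},
\end{equation}
with $C=C(d,n,\mu,p,\al,\Omega,\theta,L)$. If \eqref{all} holds, then for all $\va,\ka>0$ and $0<r\le1$,
\begin{equation}\label{bd2}
|\na u_\va(x_0,t_0)|\le C\Big\{\Big(\fint_{D_r}|\na u_\va|^2\Big)^{1/2}+r\Big(\fint_{D_r}|F|^p\Big)^{1/p}+r^{-1}\|g\|_{C^{1+\al}(\De_r)}\Big\},
\end{equation}
with $C=C(d,n,\mu,p,\al,\Omega,\vartheta,M)$.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{GN}, with one small improvement. There \eqref{int2} and \eqref{bd2} assume that $\rho$ exists, and the constants depend on $\rho$ and on the speed at which $\ka/\va$ approaches it. We do not discuss the convergence rates that \cite{GN} obtains as a byproduct.

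Here is the idea of the proof. We freeze the slow variables at the vertex of the cylinder, so that the true coefficient $a$ is compared with a single periodic field $b$, whose homogenized matrix $\hb$ is constant. A multiple of a period is again a period, so we may choose a cell whose width is at least the square root of its duration. On such a cell the parabolic Poincar\'e inequality holds uniformly, and this is all that the mismatch of $\va$ and $\ka$ requires. Testing the equation with an adjoint corrector shows that $(a-\hb)\na u$ has small local averages. By duality, $u$ is then close at each scale to a solution of the constant coefficient system. The approximations at consecutive scales have the same right-hand side and the same boundary values, so their difference solves a homogeneous problem, and the gradients of these differences can be summed. The resulting estimate, applied three times with more and more variables frozen, reaches all scales.

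Most of these ingredients have a history. The test with adjoint correctors is Tartar's method of oscillating test functions \cite{MT}. The cell problem with unequal periods, and its uniform energy bound, are taken from \cite{GS20}. A more elaborate change of periods appears in \cite{NZ}. Controlling the homogenization error by a weak norm of the flux is a principle of the coarse-graining theory of Armstrong and Kuusi \cite{AK}; see Lau \cite{Lau1} for an elliptic duality argument of this kind and \cite{Lau2} for the parabolic theory. That a small power rate at each scale suffices is the insight of \cite{ASm}. The telescoping sum is modelled on X.-J. Wang's proof of the Schauder estimates \cite{Wang}, and passing through the scales one at a time follows \cite{NSX,GN}. Our contribution is to combine these ideas into a proof that quotes no result from homogenization theory. It relies only on energy estimates and classical Schauder theory.

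Section 2 collects the classical estimates and bounds the averages of the flux. Section 3 contains the approximation theorem, and Section 4 the Lipschitz estimate for perturbations of a periodic operator. Theorems \ref{thm1} and \ref{thm2} are deduced in Section 5.

From now on $(x_0,t_0)=(0,0)$; a translation does not affect the hypotheses on $A$. To cover the interior case we allow $\Omega=\R^d$. Then $D_r=Q_r$, $\De_r=\emptyset$, we set $\al=1/2$, and all terms containing $g$ are omitted. In both cases $|D_r|\simeq r^{d+2}$ for $0<r\le2$. We write
$$\|f\|_{q,r}=\Big(\fint_{D_r}|f|^q\Big)^{1/q},\qquad \nu=\min\Big\{\al,\ 1-\frac{d+2}{p},\ \frac12\Big\},$$
and $u_E$ for the mean of $u$ over $E$. The letters $a$ and $b$ denote measurable coefficient fields on $\R^{d+1}$ satisfying \eqref{ell}, and $b^*$ is the transpose of $b$. Unless stated otherwise, $C$ depends only on $d,n,\mu,p,\al$ and $\Omega$.

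\section{Preliminaries}

\subsection{Classical estimates}

We use two standard consequences of the energy method \cite{LSU}. First, for $G,f\in L^2$, the system $\pa_tw-\dv(a\na w)=G+\dv f$ in $\Omega\times(-1,0)$ has a unique weak solution with zero initial and lateral values, and
\begin{equation}\label{energy}
\|\na w\|_{L^2}+\|w\|_{L^2}+\|w\|_{L^{2+4/d}}\le C\big(\|G\|_{L^2}+\|f\|_{L^2}\big),
\end{equation}
with $C$ independent of $\Omega$. The last term on the left comes from the embedding $L^\infty_tL^2_x\cap L^2_tH^1_{0,x}\subset L^{2+4/d}$. Second, if $\pa_tw-\dv(a\na w)=\dv f$ in $D_r$ and $w=0$ on $\De_r$, with $r\le1$, then Caccioppoli's inequality gives
\begin{equation}\label{cacc}
\|\na w\|_{2,r/2}\le C\big(r^{-1}\|w\|_{2,r}+\|f\|_{2,r}\big).
\end{equation}

We also quote the Schauder estimate for constant coefficients.

\begin{lemma}\label{schauder}
Let $a_0$ be a constant matrix satisfying \eqref{ell}, and let $0<r\le2$. If $\pa_tv-\dv(a_0\na v)=F$ in $D_r$ and $v=g$ on $\De_r$, then
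$$\|\na v\|_{L^\infty(D_{r/2})}+r^\nu[\na v]_{\nu;D_{r/2}}\le C\big\{\|\na v\|_{2,r}+r\|F\|_{p,r}+r^{-1}\|g\|_{C^{1+\al}(\De_r)}\big\}.$$
\end{lemma}

For systems with zero boundary values and a right-hand side $\dv f$, with $f$ H\"older continuous, see \cite{Sch,DZ}. The data $F$ and $g$ are brought to that form by subtracting a local solution $V$ of the heat equation $\pa_tV-\De V=F$ with boundary values $g$. The scalar theory \cite[Chapters IV and VI]{Lie} bounds the H\"older norm of $\na V$, and $v-V$ solves the system with right-hand side $\dv((a_0-I)\na V)$. The same references show that the gradient is continuous on $\overline{D_{r/2}}$ when the coefficients are H\"older continuous. We need this only to give a meaning to the left-hand sides of \eqref{int2} and \eqref{bd2}.

The next lemma is the usual parabolic Poincar\'e inequality. We include the proof to show that the time interval may be arbitrarily short.

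\begin{lemma}\label{poincare}
Let $Y=U\times I$, where $U$ is a cube of side $\ell$ and $I$ is an interval with $|I|\le\ell^2$. If $\pa_tu-\dv(a\na u)=F$ in $Y$, then
$$\|u-u_Y\|_{L^2(Y)}\le C\ell\|\na u\|_{L^2(Y)}+C\ell^2\|F\|_{L^2(Y)} .$$
\end{lemma}

\begin{proof}
By scaling, take $\ell=1$. Fix $\zeta\in C_c^\infty(U)$ with integral one, and let $m(t)=\int_U\zeta u\,dx$. Poincar\'e's inequality in $x$ gives $\|u-m\|_{L^2(Y)}\le C\|\na u\|_{L^2(Y)}$. The equation gives $m'=\int_U(\zeta F-(a\na u)\na\zeta)\,dx$, so
$$\|m-m_I\|_{L^2(I)}\le|I|\,\|m'\|_{L^2(I)}\le C\big(\|\na u\|_{L^2(Y)}+\|F\|_{L^2(Y)}\big).$$
Finally, $\|u-u_Y\|_{L^2(Y)}\le\|u-m_I\|_{L^2(Y)}$.
\end{proof}

\subsection{Correctors}

We say that $b$ is \emph{periodic at scale $\de$} if it has a period $\ell_0\in(0,\de]$ in each $x_i$, the same for all $i$, and a period $T\in(0,\de^2]$ in $t$. Let $\ell$ be the least multiple of $\ell_0$ with $\ell\ge\de$. Then $b$ is periodic with the cell
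\begin{equation}\label{cell}
Y=(0,\ell)^d\times(0,T),\qquad \ell\le2\de,\qquad T\le\de^2\le\ell^2,
\end{equation}
and Lemma \ref{poincare} applies to every translate of $Y$.

For $\xi\in\R^{n\times d}$, let $\chi=\chi_\xi$ be the $Y$-periodic weak solution of
\begin{equation}\label{corr}
-\pa_t\chi-\dv\big(b^*(\xi+\na\chi)\big)=0,\qquad \int_{(0,\ell)^d}\chi(x,t)\,dx=0\quad\text{for all }t .
\end{equation}
To construct it, solve the equation backward over one time period. This defines an affine map of the space of periodic $L^2$ functions of $x$ with mean zero into itself. The map is a strict contraction, by the energy identity and Poincar\'e's inequality. Its fixed point gives the unique solution of \eqref{corr}, which depends linearly on $\xi$. Define the constant matrix $\hb$ by
$$\hb^*\xi=\fint_Yb^*(\xi+\na\chi).$$
Testing \eqref{corr} with $\chi$ gives
$$\xi\cdot\hb^*\xi=\fint_Y(\xi+\na\chi)\cdot b^*(\xi+\na\chi)\ge\mu\fint_Y|\xi+\na\chi|^2=\mu|\xi|^2+\mu\fint_Y|\na\chi|^2 .$$
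The left-hand side is at most $C|\xi|(\fint_Y|\xi+\na\chi|^2)^{1/2}$. Together with Poincar\'e's inequality in $x$, this yields
\begin{equation}\label{corrbd}
\fint_Y|\na\chi|^2\le C|\xi|^2,\qquad \fint_Y|\chi|^2\le C\de^2|\xi|^2 .
\end{equation}
It also shows that $\hb$ satisfies \eqref{ell} with a constant depending only on $d,n,\mu$. Translations and parabolic dilations of $b$ leave $\hb$ unchanged.

\subsection{Averages of the flux}

For $z\in\R^{d+1}$, let $P_h(z)=z+(-h,h)^d\times(-h^2,h^2)$ and $P_h=P_h(0)$. Fix an even, nonnegative $\varphi\in C_c^\infty(P_{1/2})$ with integral one, and put $\varphi_h(x,t)=h^{-d-2}\varphi(x/h,t/h^2)$. The next lemma is the only place where the corrector is used.

\begin{lemma}\label{flux}
Let $b$ be periodic at scale $\de$, and let $h\ge4\de$. Suppose that $\pa_tu-\dv(a\na u)=F$ in $P_h(z)$, and set $f=(a-\hb)\na u$. Then
$$|(\varphi_h*f)(z)|\le C\Big(\frac{\de}{h}+\|a-b\|_{L^\infty(P_h(z))}\Big)\Big(\fint_{P_h(z)}\big(|\na u|^2+h^2|F|^2\big)\Big)^{1/2}.$$
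\end{lemma}

\begin{proof}
By translation and scaling we take $z=0$, $h=1$ and $\de\le1/4$. Put $N=\|\na u\|_{L^2(P_1)}+\|F\|_{L^2(P_1)}$. After subtracting a constant from $u$, Lemma \ref{poincare} gives $\|u\|_{L^2(P_1)}\le CN$.

Let $|\xi|=1$ and $q=b^*(\xi+\na\chi)-\hb^*\xi$. Then $q$ has mean zero on each cell, and $\pa_t\chi=-\dv q$. Let $Y_1,\dots,Y_J$ be the cells of the periodic tiling that meet $P_{1/2}$, and let $W$ be their union. By \eqref{cell} we have $W\subset P_1$, and by \eqref{corrbd},
\begin{equation}\label{onW}
\|\na\chi\|_{L^2(W)}+\|q\|_{L^2(W)}\le C,\qquad\|\chi\|_{L^2(W)}\le C\de .
\end{equation}

Test the equation for $u$ with $\varphi\chi$, test the equation for $\chi$ with $\varphi u$, and add. Both functions are locally in $L^2_tH^1_x$ with time derivative in $L^2_tH^{-1}_x$, so the product rule in $t$ applies, and
$$-\int u\cdot\chi\,\pa_t\varphi=-\int a\na u\cdot\na(\varphi\chi)+\int\varphi F\cdot\chi+\int q\cdot\na(\varphi u).$$
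The definition of $q$ gives
$$q\cdot\na u-a\na u\cdot\na\chi=f\cdot\xi-(a-b)\na u\cdot(\xi+\na\chi).$$
Therefore
\begin{equation}\label{identity}
\begin{split}
\int\varphi f\cdot\xi&=\int\varphi\,(a-b)\na u\cdot(\xi+\na\chi)\\
&\quad+\int\chi\cdot\big((a\na u)\na\varphi-\varphi F-u\,\pa_t\varphi\big)-\int q\cdot(u\otimes\na\varphi).
\end{split}
\end{equation}
By \eqref{onW}, the first integral on the right is bounded by $C\|a-b\|_{L^\infty(P_1)}N$, and the second by $C\de N$.

For the third, choose $z_j\in Y_j$. Since $\int_{Y_j}q=0$, we may subtract the constant $u_{Y_j}\otimes\na\varphi(z_j)$ from $u\otimes\na\varphi$ on $Y_j$. The difference is bounded there by $C|u-u_{Y_j}|+C\de|u|$. Applying Lemma \ref{poincare} on each cell, we find
$$\Big|\int q\cdot(u\otimes\na\varphi)\Big|\le C\|q\|_{L^2(W)}\Big(\sum_{j}\|u-u_{Y_j}\|_{L^2(Y_j)}^2+\de^2\|u\|_{L^2(W)}^2\Big)^{1/2}\le C\de N .$$
Since $\varphi$ is even and $\xi$ is an arbitrary unit vector, the lemma follows from \eqref{identity}.
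\end{proof}

\section{Approximation of $\pa_t-\dv(a\na)$}

We now turn the weak smallness of $(a-\hb)\na u$ into an $L^2$ estimate. The boundary values of $u$ play no role in this step.

\begin{theorem}\label{approx}
Let $b$ be periodic at scale $\de$, and let $\de\le r\le1$. Suppose that $\pa_tu-\dv(a\na u)=F$ in $D_r$, and put $E=\|\na u\|_{2,r}+r\|F\|_{p,r}$. Then $u=v+w$, where
$$\pa_tv-\dv(\hb\na v)=F\quad\text{in }D_r,\qquad w=0\quad\text{on }\De_r,$$
and, with $\sigma=\nu/(d+4)$,
\begin{equation}\label{approxre}
\|\na w\|_{2,r}\le CE,\qquad r^{-1}\|w\|_{2,r}\le C\Big(\frac{\de}{r}+\|a-b\|_{L^\infty(D_r)}\Big)^\sigma E .
\end{equation}
\end{theorem}

\begin{proof}
We rescale to $r=1$. This replaces $\Omega$ by $r^{-1}\Omega$ and $\de$ by $\de/r$. The constants below are uniform, because Lemma \ref{schauder} is scale invariant and the Lipschitz character of $r^{-1}\Omega$ is no worse than that of $\Omega$.

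Let $f=(a-\hb)\na u$ in $D_1$ and $f=0$ elsewhere, so that $\|f\|_{L^2}\le CE$. Let $w$ solve
$$\pa_tw-\dv(\hb\na w)=\dv f\quad\text{in }\Omega\times(-1,0)$$
with zero initial and lateral values. Then $v=u-w$ satisfies the required equation in $D_1$, and \eqref{energy} gives
\begin{equation}\label{wenergy}
\|\na w\|_{L^2}+\|w\|_{L^2}+\|w\|_{L^{2+4/d}}\le CE .
\end{equation}
Put $\eta=\de+\|a-b\|_{L^\infty(D_1)}$. If $\eta\ge1/16$, then \eqref{wenergy} proves \eqref{approxre}. Otherwise set $h=\sqrt\eta\ge4\de$ and $D^h=\{z:P_h(z)\subset D_1\}$. Apply Lemma \ref{flux} at each $z\in D^h$, square, and integrate in $z$. As $\de/h+\|a-b\|_{L^\infty(D_1)}\le2h$, Fubini's theorem gives
\begin{equation}\label{fsmall}
\|\varphi_h*f\|_{L^2(D^h)}\le ChE .
\end{equation}

Next, let $G=w/|w|$ on $D_1\cap\{w\ne0\}$ and $G=0$ elsewhere. Let $\psi$ solve the dual problem
$$-\pa_t\psi-\dv(\hb^*\na\psi)=G\quad\text{in }\Omega\times(-1,0),$$
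with zero lateral values and $\psi(\cdot,0)=0$. Put $\Psi=\na\psi$. Testing the equations for $w$ and $\psi$ against each other, we obtain
\begin{equation}\label{dual}
\int_{D_1}|w|=-\int_{D_1}f\cdot\Psi .
\end{equation}
The function $\psi(x,-1-t)$, extended by zero to $t<-1$, solves a forward system in $D_2$ with constant coefficients, zero values on $\De_2$, and a right-hand side bounded by one. Hence \eqref{energy} and Lemma \ref{schauder} give
$$\|\Psi\|_{L^\infty(D_1)}+[\Psi]_{\nu;D_1}\le C .$$

Let $\Psi_h=\varphi_h*(\mathbf{1}_{D^h}\Psi)$. If $z\in D^{2h}$, then $P_{h/2}(z)\subset D^h$, and so $|\Psi(z)-\Psi_h(z)|\le Ch^\nu$. The set $D_1\setminus D^{2h}$ has measure at most $Ch$, and $|\Psi-\Psi_h|\le C$ there. Since $\nu\le1/2$, it follows that $\|\Psi-\Psi_h\|_{L^2(D_1)}\le Ch^\nu$. By \eqref{dual} and \eqref{fsmall},
$$\int_{D_1}|w|=-\int_{D_1}f\cdot(\Psi-\Psi_h)-\int_{D^h}(\varphi_h*f)\cdot\Psi\le Ch^\nu E .$$
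Finally, H\"older's inequality and \eqref{wenergy} give
$$\|w\|_{L^2(D_1)}\le\|w\|_{L^1(D_1)}^{2/(d+4)}\,\|w\|_{L^{2+4/d}(D_1)}^{(d+2)/(d+4)}\le Ch^{2\nu/(d+4)}E=C\eta^\sigma E .\qedhere$$
\end{proof}

\section{Interior and boundary Lipschitz estimates for $\pa_t-\dv(a\na)$}

Let $0<R\le1$, and let $u$ be a weak solution of
\begin{equation}\label{problem}
\pa_tu-\dv(a\na u)=F\quad\text{in }D_R,\qquad u=g\quad\text{on }\De_R .
\end{equation}
In the boundary case we assume that $g(0,0)=0$. This is arranged by subtracting a constant from $u$ and $g$, which at most doubles each norm $\|g\|_{C^{1+\al}(\De_r)}$. Define
$$\Theta(r)=r\|F\|_{p,r}+r^{-1}\|g\|_{C^{1+\al}(\De_r)},\qquad H(r)=\|\na u\|_{2,r}+\Theta(r).$$
Then
\begin{equation}\label{mono}
\Theta(r)\le C\Theta(R)\quad\text{for }0<r\le R .
\end{equation}
For the term with $F$, this follows from $p>d+2$. Of the four terms in $r^{-1}\|g\|_{C^{1+\al}(\De_r)}$, only $r^{-1}\|g\|_{L^\infty(\De_r)}$ can fail to be nondecreasing in $r$, and it is enough to consider $r\le cR$ for a small $c=c(\Omega)$. Each point of $B(0,r)\cap\pa\Omega$ is then joined to $0$ by an arc of length at most $Cr$ in $B(0,R)\cap\pa\Omega$. Since $g(0,0)=0$, we get $|g|\le Cr\Theta(R)$ on $\De_r$, which proves \eqref{mono}.

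\begin{theorem}\label{lip}
Let $b$ be periodic at scale $\de\le R$. Suppose that, for some $K,\gamma>0$,
\begin{equation}\label{close}
\|a-b\|_{L^\infty(D_r)}\le K(r/R)^\gamma\quad\text{for }0<r\le R .
\end{equation}
Then the solution of \eqref{problem} satisfies
$$H(r)\le CH(R)\quad\text{for }\de\le r\le R,$$
where $C$ depends only on $d,n,\mu,p,\al,\Omega,K$ and $\gamma$.
\end{theorem}

\begin{proof}
Let $r_k=8^{-k}R$, and let $m$ be the largest integer with $r_m\ge\de$. Put
$$H_k=H(r_k),\qquad\omega_k=\Big(\frac{\de}{r_k}+K8^{-k\gamma}\Big)^\sigma,\qquad S_k=H_0+\sum_{j=0}^k\omega_jH_j .$$
Summing two geometric series gives $\sum_{k=0}^m\omega_k\le C$. For $0\le k\le m$, let $u=v_k+w_k$ be the decomposition in $D_{r_k}$ given by Theorem \ref{approx}. Then
\begin{equation}\label{wk}
\|\na w_k\|_{2,r_k}\le CH_k,\qquad r_k^{-1}\|w_k\|_{2,r_k}\le C\omega_kH_k .
\end{equation}

We first bound $\na v_k$. Since $v_0=g$ on $\De_R$, Lemma \ref{schauder} and \eqref{wk} give
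$$\|\na v_0\|_{L^\infty(D_{R/2})}\le CH_0 .$$
For $1\le k\le m$, the difference $v_k-v_{k-1}=w_{k-1}-w_k$ solves the homogeneous system with coefficient $\hb$ in $D_{r_k}$ and vanishes on $\De_{r_k}$. By Lemma \ref{schauder} on $D_{r_k/2}$, followed by \eqref{cacc} and \eqref{wk},
$$\|\na v_k-\na v_{k-1}\|_{L^\infty(D_{r_k/4})}\le Cr_k^{-1}\|w_{k-1}-w_k\|_{2,r_k}\le C(\omega_{k-1}H_{k-1}+\omega_kH_k).$$
Adding these inequalities, we obtain
\begin{equation}\label{vk}
\|\na v_k\|_{L^\infty(D_{r_k/4})}\le CS_k\qquad\text{for }0\le k\le m .
\end{equation}

Next we return to $u$. The function $w_k$ vanishes on $\De_{r_k}$ and satisfies
$$\pa_tw_k-\dv(a\na w_k)=\dv\big((a-\hb)\na v_k\big)\quad\text{in }D_{r_k}.$$
Thus \eqref{cacc} on $D_{r_k/4}$, together with \eqref{wk} and \eqref{vk}, gives $\|\na w_k\|_{2,r_{k+1}}\le CS_k$. Combining this with \eqref{vk} and \eqref{mono}, we arrive at
\begin{equation}\label{step}
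H_{k+1}\le CS_k\qquad\text{for }0\le k\le m .
\end{equation}
Consequently $S_{k+1}=S_k+\omega_{k+1}H_{k+1}\le(1+C\omega_{k+1})S_k$ for $k<m$, and so
$$S_m\le(1+\omega_0)H_0\exp\Big(C\sum_{k=1}^m\omega_k\Big)\le CH_0 .$$
By \eqref{step}, $H_k\le CH_0$ for all $k\le m$. Every $r\in[\de,R]$ lies in $(r_{k+1},r_k]$ for some $k\le m$, and then $H(r)\le CH_k\le CH(R)$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We apply Theorem \ref{lip} to $u=u_\va$ and $a(x,t)=A(x,t,x/\va,t/\ka^2)$, taking $\Omega=\R^d$ for Theorem \ref{thm1}. Set
$$\de_1=\max\{\va,\ka\},\qquad\de_2=\min\{\va,\ka\}.$$

\begin{proof}[\textbf{Proof of \eqref{int1} and \eqref{bd1}}]
By \eqref{slow}, the conditions \eqref{ell} and \eqref{per} hold for a.e. $(y,s)$ at every fixed $(x,t)$. Hence
$$b_1(x,t)=A(0,0,x/\va,t/\ka^2)$$
satisfies \eqref{ell} and is periodic at scale $\de_1$. Moreover, $\|a-b_1\|_{L^\infty(D_r)}\le2Lr^\theta$. Theorem \ref{lip} with $R=1$ gives $H(r)\le CH(1)$ for $\de_1\le r\le1$. As $\de_1\le\va+\ka$, both estimates follow.
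\end{proof}

\begin{proof}[\textbf{Proof of \eqref{int2} and \eqref{bd2}}]
Assume \eqref{all}. Fix $0<r\le1$ and any $\de_3$ with $0<\de_3<\min\{r,\de_2\}$. Besides $b_1$, consider
$$b_2(x,t)=\begin{cases}A(0,0,x/\va,0)&\text{if }\va\le\ka,\\ A(0,0,0,t/\ka^2)&\text{if }\ka<\va,\end{cases}\qquad\qquad b_3=A(0,0,0,0).$$
For $j=1,2,3$, the field $b_j$ is periodic at scale $\de_j$, since a function that does not depend on a variable has every period in that variable.

Put $R_0=r$ and $R_j=\min\{r,\de_j\}$. On $D_\tau$ we have
$$|x|+|t|^{1/2}\le2\tau,\qquad|x/\va|\le\tau/\va,\qquad|t/\ka^2|^{1/2}\le\tau/\ka .$$
Each variable frozen in $b_j$ has its scale, namely $1$, $\va$ or $\ka$, at least equal to $R_{j-1}$. So \eqref{all} implies
$$\|a-b_j\|_{L^\infty(D_\tau)}\le4M(\tau/R_{j-1})^\vartheta\quad\text{for }0<\tau\le R_{j-1}.$$
Now either $R_j=R_{j-1}$, or $R_j=\de_j<R_{j-1}$ and Theorem \ref{lip} applies with $b=b_j$ and $R=R_{j-1}$. In both cases $H(R_j)\le CH(R_{j-1})$. The three inequalities together give
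$$\Big(\fint_{D_{\de_3}}|\na u_\va|^2\Big)^{1/2}\le H(R_3)\le CH(r),$$
where $C$ depends only on $d,n,\mu,p,\al,\Omega,\vartheta$ and $M$. For fixed $\va$ and $\ka$ the coefficient $a$ is H\"older continuous, so $\na u_\va$ is continuous at $(0,0)$. Letting $\de_3\to0$, we obtain $|\na u_\va(0,0)|\le CH(r)$. This is \eqref{int2} in the interior case and \eqref{bd2} in the boundary case.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} S. Armstrong and T. Kuusi, \emph{Renormalization group and elliptic homogenization in high contrast}, arXiv:2405.10732.

\bibitem{ASh} S. Armstrong and Z. Shen, \emph{Lipschitz estimates in almost-periodic homogenization}, Comm. Pure Appl. Math. \textbf{69} (2016), 1882--1923.

\bibitem{ASm} S. Armstrong and C. Smart, \emph{Quantitative stochastic homogenization of convex integral functionals}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 423--481.

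\bibitem{AL} M. Avellaneda and F.-H. Lin, \emph{Compactness methods in the theory of homogenization}, Comm. Pure Appl. Math. \textbf{40} (1987), 803--847.

\bibitem{DZ} H. Dong and H. Zhang, \emph{Schauder estimates for higher-order parabolic systems with time irregular coefficients}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 47--74; arXiv:1307.5013.

\bibitem{GN} J. Geng and W. Niu, \emph{Homogenization of locally periodic parabolic operators with non-self-similar scales}, arXiv:2103.01418.

\bibitem{GS15} J. Geng and Z. Shen, \emph{Uniform regularity estimates in parabolic homogenization}, Indiana Univ. Math. J. \textbf{64} (2015), 697--733.

\bibitem{GS20} J. Geng and Z. Shen, \emph{Homogenization of parabolic equations with non-self-similar scales}, Arch. Ration. Mech. Anal. \textbf{236} (2020), 145--188.

\bibitem{GShi} J. Geng and B. Shi, \emph{Quantitative estimates in almost periodic homogenization of parabolic systems}, arXiv:2403.07672.

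\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{Lau1} A. Lau, \emph{Stochastic homogenization of coarse-grained elliptic equations}, arXiv:2512.18469.

\bibitem{Lau2} A. Lau, \emph{Coarse-graining and quantitative stochastic homogenization of parabolic equations in high contrast}, arXiv:2604.07528.

\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, River Edge, 1996.

\bibitem{MT} F. Murat and L. Tartar, \emph{$H$-convergence}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, Boston, 1997, 21--43.

\bibitem{NSX} W. Niu, Z. Shen and Y. Xu, \emph{Quantitative estimates in reiterated homogenization}, J. Funct. Anal. \textbf{279} (2020), 108759.

\bibitem{NZ} W. Niu and J. Zhuge, \emph{Uniform Calder\'on--Zygmund estimates in multiscale elliptic homogenization}, arXiv:2405.15149.

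\bibitem{Sch} W. Schlag, \emph{Schauder and $L^p$ estimates for parabolic systems via Campanato spaces}, Comm. Partial Differential Equations \textbf{21} (1996), 1141--1175.

\bibitem{Shen} Z. Shen, \emph{Boundary estimates in elliptic homogenization}, Anal. PDE \textbf{10} (2017), 653--694.

\bibitem{Wang} X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic equations}, Chinese Ann. Math. Ser. B \textbf{27} (2006), 637--642.

\end{thebibliography}

\end{document}
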